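\documentclass{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand\CC{\mathbb{C}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fw{\mathfrak{w}}
\newcommand\bb{\mathbf{b}}
\newcommand\bs{\mathbf{s}}
\newcommand\bt{\mathbf{t}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ev{\operatorname{ev}}
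\newcommand\SL{\mathrm{SL}}
\newcommand\SP{\#\mathsf{P}}
\newcommand\qand{\quad\text{and}\quad}

\title{Kronecker coefficients for near hooks: a rigged configuration approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For arbitrary partitions $\lambda$ and $\mu$, the Kronecker coefficient $g(\lambda,\mu,\nu)$ is known to have a combinatorial interpretation when $\nu$ is a hook or has two rows. We treat the near hooks $\nu=(a,b,1^c)$. For every fixed $c$, we write $g(\lambda,\mu,\nu)$ as a sum, over explicit sequences of partitions, of non-negative integers computable in polynomial time. These coefficients therefore belong to $\SP$, with no restriction on $\lambda$, $\mu$, $a$ or $b$. We first obtain an alternating sum over rigged configurations, and then show that all its cancellations take place among the $2c+3$ central partitions of a configuration. The second step rests on a vanishing theorem for Lie algebra cohomology with coefficients in certain spaces of rational functions.
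\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ be a \emph{partition}. We write $|\lambda|$ for its size, $\ell(\lambda)$ for its length and $\lambda'$ for its conjugate, and $\lambda\vdash n$ means that $|\lambda|=n$. We denote by $m_h(\lambda)$ the multiplicity of the part $h$, and we put
\[
Q_h(\lambda):=\sum_i\min(h,\lambda_i).
\]
For partitions of the same size, the \emph{dominance order} $\lambda\trianglelefteq\mu$ holds if and only if $Q_h(\lambda)\ge Q_h(\mu)$ for all $h$.

For $\lambda,\mu,\nu\vdash n$, the \emph{Kronecker coefficient} $g(\lambda,\mu,\nu)$ is the multiplicity of the irreducible $S_n$-module indexed by $\nu$ in the tensor product of those indexed by $\lambda$ and $\mu$. In the notation of~\cite{Mac} for symmetric functions,
\[
s_\lambda*s_\mu=\sum_{\nu\vdash n}g(\lambda,\mu,\nu)\,s_\nu .
\]
The study of these numbers goes back to Murnaghan~\cite{Mur}, and the main question about them is still open.

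\begin{problem}[{Stanley~\cite[Problem~10]{Sta}}]\label{prob}
Find a combinatorial interpretation of $g(\lambda,\mu,\nu)$.
\end{problem}

As in~\cite{Pak}, we understand this as membership in $\SP$, with the partitions written in unary. That is, the coefficient should count objects of polynomial size which can be recognised in time polynomial in $n$. Several partial answers are known. For instance, the coefficients can be computed in polynomial time when all three partitions have bounded length (see~\cite{PP}), and the preprint~\cite{AA} deals with almost all triples. We are interested in rules which restrict only the shape of $\nu$, and hold for all $\lambda$ and $\mu$. The best known one is due to Blasiak, and was later simplified by Liu~\cite{Liu}.

\begin{thm}[Hook shapes, Blasiak~\cite{Bla}]\label{thm:hook}
The coefficients $g(\lambda,\mu,(a,1^c))$ count certain coloured Yamanouchi tableaux. In particular, they belong to $\SP$.
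\end{thm}

For a two-row shape $\nu=(a,b)$, Ballantine and Orellana~\cite{BO} found a rule under the condition $\lambda_1\ge 2b-1$, and Pak, Panova and Swanson~\cite{PPS} found one when $\lambda=\mu$ is a rectangle. Kirillov~\cite[Corollary~6.7]{Kir} expressed the principal specialisations of $s_\lambda*s_\mu$ as sums of products of Gaussian polynomials with a common centre of symmetry, and a positive rule in terms of forests is given in the recent preprint~\cite{GF}.

\begin{thm}[Two-row shapes, see~\cite{Kir} and~\cite{GF}]\label{thm:tworow}
The coefficients $g(\lambda,\mu,(a,b))$ belong to $\SP$.
\end{thm}

The next shapes to consider are the \emph{near hooks} $(a,b,1^c)$, where $a\ge b\ge1$ and $c\ge0$. Campbell~\cite{Cam} reduced the corresponding coefficients to alternating sums through the Giambelli identity, and obtained interpretations for special $\lambda$ and $\mu$. To our knowledge, the case of arbitrary $\lambda$ and $\mu$ has remained open even for $\nu=(a,b,1)$. We solve Problem~\ref{prob} for near hooks with any fixed number of rows.

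\begin{thm}[Near hook shapes]\label{thm:main}
For every fixed integer $c\ge0$, the function $(\lambda,\mu,a,b)\mapsto g(\lambda,\mu,(a,b,1^c))$ belongs to $\SP$.
\end{thm}

The case $c=0$ is Theorem~\ref{thm:tworow}. Since $g(\lambda,\mu,\nu')=g(\lambda,\mu',\nu)$, the conjugate shapes $(c+2,2^{b-1},1^{a-b})$ are covered as well. Our objects are recognised in time $n^{O(c+1)}$, so we make no claim when $c$ is part of the input.

\medskip
We now describe the rule behind Theorem~\ref{thm:main}. For $d\ge0$, let $\chi_d:=q^d+q^{d-2}+\dots+q^{-d}$ be the character of the $\SL_2$-module $\operatorname{Sym}^d\CC^2$. By a \emph{character} we mean a linear combination of the $\chi_d$ with non-negative integer coefficients, and $[\chi_d]f$ denotes the coefficient of $\chi_d$ in $f$. For $m,p\ge0$, the centred Gaussian polynomial
\[
G(m,p):=q^{-mp}\prod_{i=1}^m\frac{1-q^{2(p+i)}}{1-q^{2i}}
\]
is the character of $\operatorname{Sym}^m(\operatorname{Sym}^p\CC^2)$. For $p<0$, we set $G(0,p):=1$, and $G(m,p):=0$ if $m\ge1$.

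A \emph{configuration of radius $r\ge1$} is a sequence of partitions $(\pi^{(-r-1)},\dots,\pi^{(r+1)})$. Its \emph{boundary} is the quadruple $(\pi^{(-r-1)},\pi^{(-r)},\pi^{(r)},\pi^{(r+1)})$. Its \emph{type} is the vector $w=(w_{-r},\dots,w_{-1};w_1,\dots,w_r)$ given by
\[
w_{-k}:=|\pi^{(-k)}|-|\pi^{(-k+1)}| \qand w_k:=|\pi^{(k-1)}|-|\pi^{(k)}| ,
\]
and its \emph{vacancy numbers} are
\begin{equation}\label{eq:vac}
p^{(k)}_h:=\delta_{k,0}\,h+Q_h(\pi^{(k-1)})-2Q_h(\pi^{(k)})+Q_h(\pi^{(k+1)})\qquad(|k|\le r,\ h\ge1).
\end{equation}
We define
\begin{equation}\label{eq:M}
M_r(\bb;w):=\sum\ \prod_{|k|\le r}\ \prod_{h\ge1}G\big(m_h(\pi^{(k)}),p_h^{(k)}\big),
\end{equation}
where the sum runs over the configurations of radius $r$ with boundary $\bb$ and type $w$. To a partition $\gamma$ contained in the square $(r^r)$ we attach the type
\[
w(\gamma):=(-\gamma'_r,\dots,-\gamma'_1;\gamma_1,\dots,\gamma_r).
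\]
Finally, for a quadruple $\bb$ of partitions of $n$ and for $0\le c\le r$, we put
\begin{equation}\label{eq:I}
I_{r,c}(\bb):=\sum_{j=0}^c(-1)^{c-j}\chi_{c-j}\sum_{\gamma\vdash j}M_r(\bb;w(\gamma))-(-1)^c\,\varepsilon(\bb)\,\chi_{n+c},
\end{equation}
where $\varepsilon(\bb)$ is $1$ if the four partitions in $\bb$ are equal, and $0$ otherwise. Our starting point is the following analogue of Kirillov's formula.

\begin{thm}[Alternating formula]\label{thm:alt}
Let $\lambda,\mu\vdash n$, and let $(a,b,1^c)$ be a near hook of size $n$. Then
\[
g(\lambda,\mu,(a,b,1^c))=[\chi_{a-b}]\,I_{n,c}(\lambda,\lambda,\mu,\mu).
\]
\end{thm}

\begin{exam}
Take $\lambda=\mu=(2,2)$ and $c=2$. Each $\gamma$ has one contributing configuration, and we list only its entries different from $(2,2)$. For $\gamma=\emptyset$ there are none, and the contribution is $G(2,2)=\chi_4+\chi_0$. For $\gamma=(1)$ we have $\pi^{(0)}=(3,2)$, which contributes $\chi_1\chi_2$. For $\gamma=(1,1)$ we have $\pi^{(0)}=(3,3)$ and $\pi^{(1)}=(3,2)$, which contributes $1$, and $\gamma=(2)$ gives the mirror image. Thus~\eqref{eq:I} equals $\chi_2(\chi_4+\chi_0)-\chi_1^2\chi_2+2-\chi_6=\chi_0$, in agreement with $g((2,2),(2,2),(1^4))=1$.
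\end{exam}

The heart of the paper is that the signs in this formula can be removed without changing the partitions far from the centre.

\begin{thm}[Local positivity]\label{thm:local}
Let $c\ge0$ and $r\ge c+2$. Let $\bb=(\bar\rho,\rho,\sigma,\bar\sigma)$ be a quadruple of partitions of $n\ge1$ such that $\rho\trianglelefteq\bar\rho$ and $\sigma\trianglelefteq\bar\sigma$. Then $I_{r,c}(\bb)$ is a character.
\end{thm}

Now let $r=c+2\le n$. A \emph{pair of arms} for $(\lambda,\mu)$ is a family $A=(\pi^{(k)})_{r\le|k|\le n+1}$ of partitions of $n$ such that
\begin{itemize}
\item $\pi^{(-n-1)}=\pi^{(-n)}=\lambda$ and $\pi^{(n)}=\pi^{(n+1)}=\mu$, and
\item $p_h^{(k)}\ge0$ for all $r<|k|\le n$ and all $h\ge1$.
\end{itemize}
We attach to it
\[
\partial A:=(\pi^{(-r-1)},\pi^{(-r)},\pi^{(r)},\pi^{(r+1)})\qand
G(A):=\prod_{r<|k|\le n}\ \prod_{h\ge1}G\big(m_h(\pi^{(k)}),p_h^{(k)}\big).
\]

\begin{thm}[Positive rule]\label{thm:rule}
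Let $\lambda,\mu\vdash n$, and let $(a,b,1^c)$ be a near hook of size $n$. Then
\begin{equation}\label{eq:rule}
g(\lambda,\mu,(a,b,1^c))=\sum_A\ [\chi_{a-b}]\big(G(A)\,I_{c+2,c}(\partial A)\big),
\end{equation}
where $A$ runs over the pairs of arms for $(\lambda,\mu)$. Every summand is a non-negative integer, and can be computed from $A$ in time $n^{O(c+1)}$.
\end{thm}

To prove Theorem~\ref{thm:local}, we realise the sums $M_r(\bb;w(\gamma))$ as characters of spaces of rational functions. For this we adapt the filtration by diagonals of Feigin and Stoyanovsky~\cite{FS}, following the strategy which Ardonne and Kedem~\cite{AK} used for fusion products: the filtration gives an upper bound, and a known multiplicity shows that the bound is attained. The new ingredient is a vanishing theorem for a Koszul complex built from these spaces. It identifies $I_{r,c}(\bb)$ with the character of the first cohomology group of a vector bundle on the projective line.

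Section~\ref{sec:RC} collects the facts that we need on rigged configurations. In Section~\ref{sec:spaces}, we introduce the spaces of rational functions and compute their characters. The vanishing theorem occupies Section~\ref{sec:vanishing}. In Section~\ref{sec:proofs}, we prove Theorems~\ref{thm:alt}, \ref{thm:local}, \ref{thm:rule} and~\ref{thm:main}, in this order. Some open questions are listed in Section~\ref{sec:final}.

\section{Rigged configurations}\label{sec:RC}

Label the nodes of a Dynkin diagram of type $A$ by consecutive integers. Let $\theta_k$ and $\omega_k$ be the simple roots and fundamental weights, and let $V(w)$ be the irreducible module of highest weight $w$. Fix a tensor product and a weight
\[
T=\bigotimes_iV(\ell_i\omega_{k_i})\qand w=\sum_i\ell_i\omega_{k_i}-\sum_kn_k\theta_k .
\]
The next theorem originates in work of Kirillov and Reshetikhin~\cite{KR}. It is the case $q=1$ of~\cite[Theorem~2.10]{KSS}, after conjugating all the shapes there, which does not change the multiplicities.

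\begin{thm}[Kirillov--Schilling--Shimozono]\label{thm:KSS}
If $w$ is dominant, then the multiplicity of $V(w)$ in $T$ is
\begin{equation}\label{eq:KSS}
\sum\ \prod_{k}\prod_{h\ge1}\binom{m_h(\pi^{(k)})+P_h^{(k)}}{m_h(\pi^{(k)})},
\qquad
P_h^{(k)}:=\sum_{i:\,k_i=k}\min(h,\ell_i)+Q_h(\pi^{(k-1)})-2Q_h(\pi^{(k)})+Q_h(\pi^{(k+1)}).
\end{equation}
The sum runs over the families of partitions $\pi^{(k)}\vdash n_k$ for which all $P_h^{(k)}$ are non-negative, and $\pi^{(k)}=\emptyset$ if $k$ is not a node.
\end{thm}

A term of~\eqref{eq:M} is non-zero as soon as $p_h^{(k)}\ge0$ whenever $h$ is a part of $\pi^{(k)}$. The following standard lemma reconciles this with the condition in Theorem~\ref{thm:KSS}, and we use it whenever we compare the two sums.

\begin{lem}\label{lem:concave}
Fix $k$, and let $p_h$ stand for $p^{(k)}_h$ or $P_h^{(k)}$. If $p_h\ge0$ for every part $h$ of $\pi^{(k)}$ and for all large $h$, then $p_h\ge0$ for all $h$.
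\end{lem}

\begin{proof}
We have $p_0=0$. The parts of $\pi^{(k)}$ cut $[0,\infty)$ into intervals. On each of them $Q_h(\pi^{(k)})$ is affine in $h$, so $p_h$ is concave.
\end{proof}

We also need a limiting form of Theorem~\ref{thm:KSS}. For a set $S$ of nodes and a positive root $\theta$, let $S(\theta)$ be the number of nodes of $S$ in the support of $\theta$.

\begin{prop}\label{prop:limit}
Assume that $\langle w,\theta_k\rangle\ge0$ for all $k\notin S$. Then the coefficient of $e^w$ in
\[
\ch T\cdot\prod_{\theta>0}(1-e^{-\theta})^{1-S(\theta)}
\]
is given by~\eqref{eq:KSS}, with $h$ added to $P_h^{(k)}$ for every $k\in S$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:KSS} to $T\otimes\bigotimes_{k\in S}V(N\omega_k)$ and to the weight $w+N\sum_{k\in S}\omega_k$, with $N$ large. By the Weyl character formula, the multiplicity is the coefficient of this weight in the product of the character with $\prod_{\theta>0}(1-e^{-\theta})$. As $N\to\infty$, the series $e^{-N\omega_k}\ch V(N\omega_k)$ tends coefficientwise to $\prod(1-e^{-\theta})^{-1}$, taken over the positive roots whose support contains $k$.
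\end{proof}

\section{Spaces of rational functions}\label{sec:spaces}

\subsection{Definitions}

Index the coordinates of $\CC^{2r}$ by $-r,\dots,-1,1,\dots,r$, and let $\langle u,v\rangle:=\sum_ku_kv_k$. We write $u=u^-+u^+$, where $u^-$ and $u^+$ are supported on the negative and positive indices respectively.

For partitions $\rho$ and $\sigma$, let $\cT_r(\rho,\sigma)$ be the space of polynomials in vectors $u_1,\dots,u_{\ell(\rho)},v_1,\dots,v_{\ell(\sigma)}\in\CC^{2r}$ which are homogeneous of degree $\rho_i$ in $u_i$ and of degree $\sigma_j$ in $v_j$. The Lie algebra $\fg=\mathfrak{gl}_{2r}$ acts on it by
\[
E_{k,l}:=\sum_iu_{i,k}\frac{\partial}{\partial u_{i,l}}-\sum_jv_{j,l}\frac{\partial}{\partial v_{j,k}} .
\]
The corresponding group acts by linear substitutions which preserve all $\langle u_i,v_j\rangle$. We use the subalgebras
\[
\fl:=\operatorname{span}\{E_{k,l}:kl>0\},\qquad
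\fw:=\operatorname{span}\{E_{k,-l}:k,l>0\},\qquad
\fp:=\fl\oplus\fw,\qquad
\fn:=\operatorname{span}\{E_{-r,-k},E_{k,r}:0<k<r\},
\]
and we add the subscript $r$ when necessary. For an $\fl$-module $\cV$, we denote by $\cV[w]$ the space of vectors of weight $w$ which are killed by all $E_{k,l}\in\fl$ with $k<l$.

Label the nodes of $\fg$ by $1-r,\dots,r-1$. Then $\cT_r(\rho,\sigma)$ is the tensor product of the modules $V(\rho_i\omega_{1-r})$ and $V(\sigma_j\omega_{r-1})$. Let $M^0_r(\bb)$ be the integer obtained from $M_r(\bb;0)$ by deleting the term $\delta_{k,0}h$ in~\eqref{eq:vac} and setting $q=1$. For $r\ge2$, for $\rho,\sigma\vdash n$ and for $\gamma\subseteq((r-1)^{r-1})$, Proposition~\ref{prop:limit} with $S=\{0\}$ and with $S=\emptyset$ gives
\begin{align}
\dim\cT_r(\rho,\sigma)[w(\gamma)]&=\sum_{\alpha,\beta\vdash n}M_{r-1}(\rho,\alpha,\beta,\sigma;w(\gamma))\big|_{q=1},\label{eq:count1}\\
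\dim\cT_r(\rho,\sigma)^{\fg}&=\sum_{\alpha,\beta\vdash n}M^0_{r-1}(\rho,\alpha,\beta,\sigma).\label{eq:count0}
\end{align}

We now attach a scalar variable $t_i$ to each $u_i$, and a scalar variable $s_j$ to each $v_j$. Put
\[
\Delta_\rho(t):=\prod_{i<l}(t_i-t_l)^{\rho_l}\qand D:=\Delta_\rho(t)^2\Delta_\sigma(s)^2 .
\]
An \emph{arc} is a pair of polynomial maps $u,v:\CC\to\CC^{2r}$ such that $\langle u(y),v(y)\rangle=0$ for all $y$.

\begin{defn}\label{def:C}
Let $\bb=(\bar\rho,\rho,\sigma,\bar\sigma)$ be a quadruple of partitions, and set $d_i:=Q_{\rho_i}(\bar\rho)-2\rho_i$ and $d'_j:=Q_{\sigma_j}(\bar\sigma)-2\sigma_j$. We define $\cC_r(\bb)$ as the space of all
\[
\phi\in\cT_r(\rho,\sigma)\otimes\CC\big[t_i,s_j,(t_i-s_j)^{-1}\big]
\]
with the following properties.
\begin{itemize}
\item[(C1)] $\phi$ is unchanged by exchanging $(u_i,t_i)$ and $(u_l,t_l)$ if $\rho_i=\rho_l$, or $(v_j,s_j)$ and $(v_l,s_l)$ if $\sigma_j=\sigma_l$.
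\item[(C2)] For every arc, the substitution $u_i=u(t_i)$, $v_j=v(s_j)$ turns $\phi$ into a polynomial divisible by $D$.
\item[(C3)] For each $i$, replacing $u_i$ by $u_i^-+t_i^{-1}u_i^+$ gives a function which is $O(t_i^{d_i})$ as $t_i\to\infty$. For each $j$, replacing $v_j$ by $v_j^++s_j^{-1}v_j^-$ gives a function which is $O(s_j^{d'_j})$ as $s_j\to\infty$.
\end{itemize}
\end{defn}

By homogeneity we can clear denominators, so (C2) also applies to arcs with rational coordinates, away from their poles. The three conditions are preserved by the substitutions coming from $\fp$. For (C3), this holds because $\fw$ adds a linear function of $u_i^+$ to $u_i^-$, and a linear function of $v_j^-$ to $v_j^+$. Hence $\cC_r(\bb)$ is a $\fp$-module.

There is also an action of $\SL_2$. Introduce homogeneous coordinates $\bt_i=(t_i,\hat t_i)$ and $\bs_j=(s_j,\hat s_j)$, and identify $\phi$ with
\begin{equation}\label{eq:homog}
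\prod_i\hat t_i^{\,d_i}\prod_j\hat s_j^{\,d'_j}\cdot\phi\big(u_i^-+\hat t_iu_i^+,\ t_i/\hat t_i;\ v_j^++\hat s_jv_j^-,\ s_j/\hat s_j\big).
\end{equation}
Condition (C3) says that~\eqref{eq:homog} has poles only where some determinant $[\bt_i,\bs_j]$ vanishes. Let $\SL_2$ act linearly on all the $\bt_i$ and $\bs_j$. This preserves (C1) and (C3), and commutes with $\fl$. It preserves (C2) too, since an arc remains a rational arc if we reparametrise it and multiply $u^+(y)$ and $v^-(y)$ by the same function.

If $\phi$ has weight $w$ and is homogeneous of total degree $\deg\phi$ in the $t_i$ and $s_j$, then~\eqref{eq:homog} shows that its $\SL_2$-weight is
\begin{equation}\label{eq:weight}
2\deg\phi-\sum_id_i-\sum_jd'_j-n_0 .
\end{equation}
Here $n_0:=|\rho|-w_{-r}-\dots-w_{-1}$ is the total degree of $\phi$ in the $u_i^+$ and $v_j^-$. It is also the size of $\pi^{(0)}$ in~\eqref{eq:M}.

For a linear form $z$ on $\CC^2$ and for $k,l>0$, consider the operator on functions~\eqref{eq:homog} given by
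\begin{equation}\label{eq:Ez}
E^z_{k,-l}:=\sum_iz(\bt_i)\,u_{i,k}\frac{\partial}{\partial u_{i,-l}}-\sum_jz(\bs_j)\,v_{j,-l}\frac{\partial}{\partial v_{j,k}} .
\end{equation}
When $z$ is the second coordinate, this is the action of $E_{k,-l}$. Every other $z\ne0$ gives an $\SL_2$-conjugate action of $\fw$ on $\cC_r(\bb)$.

\subsection{The reduction map}

Let $r\ge2$. We pass from $r$ to $r-1$ by a substitution, which is one step of the nested Bethe ansatz weight function (compare~\cite{SV}). For $e,f\ge1$, take scalars $\tilde t_e,\tilde s_f$ and vectors $\tilde u_e,\tilde v_f\in\CC^{2r-2}$, finitely many of these vectors being non-zero. Define
\begin{equation}\label{eq:subs}
\begin{aligned}
u(y)&:=\Bigg(1,\ \sum_e\frac{\tilde u_e}{y-\tilde t_e},\ -\sum_{e,f}\frac{\langle\tilde u_e,\tilde v_f\rangle}{(y-\tilde t_e)(\tilde t_e-\tilde s_f)}\Bigg),\\
v(y)&:=\Bigg(-\sum_{e,f}\frac{\langle\tilde u_e,\tilde v_f\rangle}{(y-\tilde s_f)(\tilde s_f-\tilde t_e)},\ \sum_f\frac{\tilde v_f}{y-\tilde s_f},\ 1\Bigg).
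\end{aligned}
\end{equation}
A partial fraction decomposition gives $\langle u(y),v(y)\rangle=0$.

Given $\phi$, let $\Phi$ be the result of substituting $u_i=u(t_i)$ and $v_j=v(s_j)$. For partitions $\alpha$ and $\beta$, let $\Phi_{\alpha\beta}$ be the component of $\Phi$ of degree $\alpha_e$ in each $\tilde u_e$ and of degree $\beta_f$ in each $\tilde v_f$. By symmetry, these components determine $\Phi$. We normalise them by
\[
\phi_{\alpha\beta}:=\Phi_{\alpha\beta}\prod_{i,e}(t_i-\tilde t_e)^{\min(\rho_i,\alpha_e)}\prod_{j,f}(s_j-\tilde s_f)^{\min(\sigma_j,\beta_f)} .
\]
The factor $(t_i-\tilde t_e)^{-1}$ occurs only in $u(t_i)$, and always together with $\tilde u_e$. Therefore $\phi_{\alpha\beta}$ has no pole along $t_i=\tilde t_e$, and likewise none along $s_j=\tilde s_f$.

The \emph{support} of $\phi$ is the set of pairs $(\alpha,\beta)$ with $\phi_{\alpha\beta}\ne0$. We order pairs by dominance in both entries. If $\phi$ has weight $w$, then every pair in its support satisfies
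\begin{equation}\label{eq:sizes}
|\alpha|=|\rho|-w_{-r}\qand|\beta|=|\sigma|+w_r .
\end{equation}
Moreover, the map $\phi\mapsto\phi_{\alpha\beta}$ commutes with $\fg_{r-1}$.

\begin{lem}\label{lem:lead}
Give the $t_i$ and $s_j$ pairwise distinct complex values, and let $\phi\in\cT_r(\rho,\sigma)$.
\begin{enumerate}
\item If $\phi\ne0$, then the support of $\phi$ is not empty.
\item If $\fn\phi=0$ and $(\alpha,\beta)$ is maximal in the support of $\phi$, then $\phi_{\alpha\beta}\in\cC_{r-1}(\rho,\alpha,\beta,\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By homogeneity, it is enough to show that the tuples $(u(t_i),v(s_j))$ are dense among those with $u_{i,-r}=v_{j,r}=1$. Linear combinations of functions $1/(y-\tilde t)$ take arbitrary values on a finite set, so the middle coordinates can be prescribed freely. Next, adjoin vectors $\tilde u=\eta x$ and $\tilde v=\eta x'$ with $\langle x,x'\rangle=1$, at new points $\tilde t$ and $\tilde s=\tilde t+\eta^2/\kappa$. As $\eta\to0$, their only effect is to add $\kappa/(y-\tilde t)$ to the last coordinate of $u(y)$, and to subtract it from the first coordinate of $v(y)$. The points $t_i,s_j$ being distinct, repeating this lets us prescribe the remaining coordinates.

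(2) The function $\phi_{\alpha\beta}$ has poles only along $\tilde t_e=\tilde s_f$, and it satisfies (C1). We check (C2) and (C3) for the variables $\tilde t_e$, the variables $\tilde s_f$ being treated in the same way.

For (C2), fix an arc $(\tilde u(y),\tilde v(y))$ in $\CC^{2r-2}$, and put $\tilde u_e=\epsilon_e\tilde u(\tilde t_e)$ and $\tilde v_f=\eta_f\tilde v(\tilde s_f)$. The value of $\Phi_{\alpha\beta}$ on the arc is the coefficient of $\epsilon^\alpha\eta^\beta$ in $\Phi$. It has no pole along $\tilde t_e=\tilde s_f$, because $\langle\tilde u(t),\tilde v(s)\rangle/(t-s)$ is a polynomial.

Now fix $e<e'$, and set $h=\alpha_{e'}$, $N=\alpha_e+\alpha_{e'}$ and $\xi=\tilde t_e-\tilde t_{e'}$. The function $\Phi$ depends on $\epsilon_e,\epsilon_{e'},\tilde t_e,\tilde t_{e'}$ as a polynomial in expressions
\begin{equation}\label{eq:collide}
\epsilon_eF(\tilde t_e)+\epsilon_{e'}F(\tilde t_{e'})=(\epsilon_e+\epsilon_{e'})F(\tilde t_{e'})+\xi\epsilon_e\,\frac{F(\tilde t_{e'}+\xi)-F(\tilde t_{e'})}{\xi},
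\end{equation}
with $F$ rational. Extract from $\Phi$ the terms of total degree $N$ in $\epsilon_e,\epsilon_{e'}$ in which all other exponents are those of $\epsilon^\alpha\eta^\beta$, and expand them in powers of $\xi$. For $m\le N$, the coefficient of $\xi^m$ is a form of degree $N$ in $\epsilon_e,\epsilon_{e'}$. It is divisible by $(\epsilon_e+\epsilon_{e'})^{N-m}$ because of~\eqref{eq:collide}. It is also divisible by $(\epsilon_e\epsilon_{e'})^h$, since an exponent smaller than $h$ would give a partition strictly dominating $\alpha$. So it vanishes when $m<2h$, which proves (C2).

For (C3), write $t=\tilde t_e$ and $\tilde u_e=x^-+t^{-1}x^+$. Let $u^{\mathrm{mid}}$ and $v^{\mathrm{mid}}$ denote the middle blocks in~\eqref{eq:subs}. All the coordinates in~\eqref{eq:subs} are affine functions of $x$. Up to $O(t^{-2})$, the only terms which involve $x$ are $-x^-/t$ in $u^{\mathrm{mid}}$ and $\langle x^-,v^{\mathrm{mid}}\rangle/t$ in $v_{-r}$. Both are removed by the substitution
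\[
u^{\mathrm{mid}}\mapsto u^{\mathrm{mid}}+u_{-r}\,x^-/t,\qquad v_{-r}\mapsto v_{-r}-\langle x^-,v^{\mathrm{mid}}\rangle/t,
\]
which comes from $\fn$ and therefore fixes $\phi$. After it, the coordinates are still affine in $x$, with linear part $O(t^{-2})$. Hence $\Phi_{\alpha\beta}=O(t^{-2\alpha_e})$. The normalising factor has degree $Q_{\alpha_e}(\rho)$ in $t$, and (C3) follows.
\end{proof}

We next let the $t_i$ and $s_j$ vary. A \emph{block} is a non-empty set of variables of the form $\{t_i:\rho_i=h\}$ or $\{s_j:\sigma_j=h\}$. For a block $B$ of the first or the second kind respectively, put
\[
p_B(\alpha,\beta):=Q_h(\bar\rho)-2Q_h(\rho)+Q_h(\alpha)\quad\text{or}\quad p_B(\alpha,\beta):=Q_h(\bar\sigma)-2Q_h(\sigma)+Q_h(\beta).
\]
These are the vacancy numbers~\eqref{eq:vac} at $k=-r$ and $k=r$. Thus, if $\tilde w$ denotes $w$ without its first and last entries,
\begin{equation}\label{eq:rec}
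M_r(\bb;w)=\sum_{\alpha,\beta}M_{r-1}(\rho,\alpha,\beta,\sigma;\tilde w)\prod_BG\big(|B|,p_B(\alpha,\beta)\big),
\end{equation}
where the sum runs over the pairs satisfying~\eqref{eq:sizes}. Note that the next lemma does not require $(\alpha,\beta)$ to be maximal.

\begin{lem}\label{lem:degree}
Let $\phi\in\cC_r(\bb)$. For all $\alpha$ and $\beta$, the function $\phi_{\alpha\beta}/D$ is a polynomial in the $t_i$ and $s_j$. It is symmetric in each block $B$, and has degree at most $p_B(\alpha,\beta)$ in each variable of $B$.
\end{lem}

\begin{proof}
Polynomiality follows from (C2) for the rational arc~\eqref{eq:subs}, and symmetry follows from (C1). As $y\to\infty$, we have $u^-(y)=O(1)$ and $u^+(y)=O(1/y)$. Hence (C3) gives $\Phi_{\alpha\beta}=O(t_i^{d_i})$. With $h=\rho_i$, the normalising factor has degree $Q_h(\alpha)$ in $t_i$, and $D$ has degree $2Q_h(\rho)-2h$. This gives the bound for $t_i$, and the one for $s_j$ is symmetric.
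\end{proof}

\subsection{Character formulas}

From now on, $\ch$ denotes the $\SL_2$-character.

\begin{prop}\label{prop:upper}
For all $r\ge1$, $\bb$ and $w$, we have
\[
\ch\cC_r(\bb)[w]\le M_r(\bb;w)\qand\dim\cC_r(\bb)^{\fg}\le M^0_r(\bb).
\]
The first inequality is coefficientwise in $q$, and $\cC_r(\bb)^\fg$ is the space of elements killed by every $E_{k,l}$.
\end{prop}

\begin{proof}
We use induction on $r$, and write $\alpha\cdot\beta:=\sum_{e,f}\min(\alpha_e,\beta_f)$.

Let $r=1$. In place of~\eqref{eq:subs}, use
\[
u(y)=(1,F(y)),\qquad v(y)=(-F(y),1),\qquad F(y)=\sum_e\frac{\epsilon_e}{y-x_e}.
\]
This substitution is injective on functions $\phi$, because $F$ takes arbitrary values at distinct points. For $\pi\vdash n_0$, let $\Phi_\pi$ be the coefficient of $\epsilon^\pi$ in the result. If $\pi$ is maximal with $\Phi_\pi\ne0$, then the argument using~\eqref{eq:collide} and the proof of Lemma~\ref{lem:degree} show that
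\[
\psi:=\frac{\Phi_\pi}{D\,\Delta_\pi(x)^2}\prod_{i,e}(t_i-x_e)^{\min(\rho_i,\pi_e)}\prod_{j,e}(s_j-x_e)^{\min(\sigma_j,\pi_e)}
\]
is a polynomial. It is symmetric in each block, and in the $x_e$ attached to equal parts of $\pi$. Its degrees in $t_i$ and $s_j$ are at most the vacancy numbers $p^{(-1)}_{\rho_i}$ and $p^{(1)}_{\sigma_j}$ of $(\bar\rho,\rho,\pi,\sigma,\bar\sigma)$. Since $\Phi_\pi=O(x_e^{-\pi_e})$, its degree in $x_e$ is at most $p^{(0)}_{\pi_e}$.

For homogeneous $\phi$ we have
\[
\deg\psi-\deg\phi=(\rho\cdot\pi-\rho\cdot\rho+|\rho|)+(\sigma\cdot\pi-\sigma\cdot\sigma+|\sigma|)-\pi\cdot\pi .
\]
The sum of the degree bounds over all the variables of $\psi$ is twice this number plus $\sum d_i+\sum d'_j+n_0$. So the weight~\eqref{eq:weight} equals $2\deg\psi$ minus the sum of the degree bounds. Symmetric polynomials in $m$ variables of degree at most $p$ in each, weighted by $2\deg-mp$, have generating function $G(m,p)$. Filtering by a linear extension of the dominance order on $\pi$ now gives the first inequality.

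If $\phi$ is $\fg$-invariant, then adding the constant $\epsilon_e/x_e$ to $F$ does not change $\Phi_\pi$. Hence $\Phi_\pi=O(x_e^{-2\pi_e})$. This removes the term $\delta_{k,0}h$ from the bound, and gives the second inequality.

Let $r\ge2$ and $\phi\in\cC_r(\bb)[w]$, and let $(\alpha,\beta)$ be maximal in the support of $\phi$. By Lemma~\ref{lem:degree}, and by Lemma~\ref{lem:lead} at generic points, $\psi:=\phi_{\alpha\beta}/D$ is a polynomial in the $t_i,s_j$ with coefficients in $\cC_{r-1}(\rho,\alpha,\beta,\sigma)[\tilde w]$. It has the symmetries and degree bounds of Lemma~\ref{lem:degree}. For homogeneous $\phi$,
\[
\deg\psi-\deg\phi=(\rho\cdot\alpha-|\alpha|-\rho\cdot\rho+|\rho|)+(\sigma\cdot\beta-|\beta|-\sigma\cdot\sigma+|\sigma|).
\]
Let $\tilde d_e,\tilde d'_f$ be the exponents of Definition~\ref{def:C} for $(\rho,\alpha,\beta,\sigma)$. Twice the number above is
\[
\sum_B|B|\,p_B(\alpha,\beta)+\sum_e\tilde d_e+\sum_f\tilde d'_f-\sum_id_i-\sum_jd'_j ,
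\]
and $n_0$ is unchanged by~\eqref{eq:sizes}. So $\phi\mapsto\psi$ preserves weights. Filtering as before, we obtain the first inequality from Lemma~\ref{lem:lead}(1), the induction hypothesis and~\eqref{eq:rec}. If $\phi$ is $\fg_r$-invariant, then the coefficients of $\psi$ are $\fg_{r-1}$-invariant, and the second inequality follows in the same way.
\end{proof}

In particular, $\cC_r(\bb)$ is finite-dimensional. For $r\ge2$ and a $\fp_r$-module $\cV$, let $\cV^\circ$ be the subspace killed by $\fn$, $E_{-r,-r}$ and $E_{r,r}$. It is a $\fp_{r-1}$-module, because $\fl_{r-1}$ normalises $\fn$ and $\fw_{r-1}$ commutes with $\fn$. For $\gamma\subseteq((r-1)^{r-1})$, we have
\begin{equation}\label{eq:circ}
\cV^\circ[w(\gamma)]=\cV[w(\gamma)].
\end{equation}

Let $\cT=\cT_r(\rho,\sigma)$ with $\rho,\sigma\vdash n$, and fix pairwise distinct values of the $t_i$ and $s_j$. By an \emph{ideal} we mean a set of pairs of partitions of $n$ which is closed downwards for dominance. For an ideal $\cD$, the elements of $\cT^\circ$ whose support lies in $\cD$ form a $\fp_{r-1}$-module $\cT^{\cD}$. It is zero if $\cD$ is empty, and equals $\cT^\circ$ if $\cD$ contains all pairs. If $(\alpha,\beta)$ is maximal in $\cD$, then by Lemma~\ref{lem:lead} the map $\phi\mapsto\phi_{\alpha\beta}$ induces an injection of $\fp_{r-1}$-modules
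\begin{equation}\label{eq:inj}
\cT^{\cD}/\cT^{\cD\setminus\{(\alpha,\beta)\}}\hookrightarrow\cC_{r-1}(\rho,\alpha,\beta,\sigma).
\end{equation}

\begin{prop}\label{prop:full}
The following statements hold.
\begin{enumerate}
\item For every $\gamma\subseteq((r-1)^{r-1})$, the map~\eqref{eq:inj} is bijective on the highest weight vectors of weight $w(\gamma)$.
\item For $r\ge1$, every quadruple $\bb$ of partitions of $n$ and every $\gamma\subseteq(r^r)$, we have $\ch\cC_r(\bb)[w(\gamma)]=M_r(\bb;w(\gamma))$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a maximal chain of ideals containing the two ideals in~\eqref{eq:inj}. By~\eqref{eq:circ}, \eqref{eq:inj} and Proposition~\ref{prop:upper},
\[
\dim\cT[w(\gamma)]\le\sum_{\alpha,\beta\vdash n}\dim\cC_{r-1}(\rho,\alpha,\beta,\sigma)[w(\gamma)]\le\sum_{\alpha,\beta\vdash n}M_{r-1}(\rho,\alpha,\beta,\sigma;w(\gamma))\big|_{q=1}.
\]
The two ends are equal by~\eqref{eq:count1}, so equality holds term by term. This proves (1). It also proves (2) for the radius $r-1$ and the quadruple $(\rho,\alpha,\beta,\sigma)$, both of which are arbitrary.
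\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

Let $\cV$ be a finite-dimensional $\fp$-module which is semisimple over $\fl$. Since $\fw$ is abelian, the spaces
\[
K^j(\cV):=\operatorname{Hom}_{\fl}(\Lambda^j\fw,\cV),\qquad
(df)(X_0,\dots,X_j):=\sum_{i=0}^j(-1)^iX_i\,f(X_0,\dots,\widehat{X_i},\dots,X_j),
\]
form a complex. We denote its cohomology by $H^j(\cV)$. The functor $K^j$ is exact, so short exact sequences of modules give long exact sequences in cohomology. By the dual Cauchy identity, $\Lambda^j\fw$ is the direct sum of the irreducible $\fl$-modules of highest weight $w(\gamma)$, where $\gamma\vdash j$ and $\gamma\subseteq(r^r)$. Their highest weight vectors are $\bigwedge_{(k,l)\in\gamma}E_{k,-l}$. Evaluating on them gives
\begin{equation}\label{eq:K}
K^j(\cV)\cong\bigoplus_{\gamma\vdash j,\ \gamma\subseteq(r^r)}\cV[w(\gamma)].
\end{equation}

\begin{lem}\label{lem:coh}
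The cohomology has the following properties.
\begin{enumerate}
\item If $r\ge2$, then $H^i(\cV)\cong H^i(\cV^\circ)$ for $i\le r-2$, the right-hand side being taken for $\fp_{r-1}$.
\item We have $H^i(\cT_r(\rho,\sigma))=0$ for $i\ge1$.
\item If $\cV$ is $\cT_r(\rho,\sigma)$ or $\cC_r(\bb)$, then $H^0(\cV)=\cV^{\fg}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Restriction to $\Lambda^j\fw_{r-1}$ is a map of complexes $K^j(\cV)\to K^j(\cV^\circ)$. By~\eqref{eq:circ} and~\eqref{eq:K}, it is bijective for $j\le r-1$.

(2) The space $H^i(\cV)$ is the $\fl$-invariant part of the Lie algebra cohomology $H^i(\fw,\cV)$. Choose a Borel subalgebra of $\fg$ inside $\fp$, with Weyl vector $\varrho$. Kostant's theorem~\cite{Kos} says that, for the irreducible $\fg$-module of highest weight $\zeta$, every $\fl$-constituent of this cohomology has highest weight $x(\zeta+\varrho)-\varrho$ for a Weyl group element $x$ of length $i$. Since $\zeta+\varrho$ and $\varrho$ are regular and dominant, this weight can be zero only if $x=1$.

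(3) We have $H^0(\cV)=\cV^{\fp}$. A vector of a finite-dimensional $\fg$-module which is killed by a Borel subalgebra is killed by $\fg$.
\end{proof}

The space $\cC_r(\bb)$ is not a $\fg$-module in general, so Kostant's theorem does not apply to it. We get around this by cutting it into submodules of $\cT_r(\rho,\sigma)$, one for each rigging of $\rho$ and $\sigma$.

\begin{lem}\label{lem:eval}
Let $r\ge2$, and let $\bb=(\bar\rho,\rho,\sigma,\bar\sigma)$ consist of partitions of $n$. Then the complex $K^\bullet(\cC_r(\bb)^\circ)$ has a finite filtration in which every quotient is isomorphic to $K^\bullet(\cT^{\cD})$, for some ideal $\cD$ and some pairwise distinct values of the $t_i$ and $s_j$.
\end{lem}

\begin{proof}
Choose pairwise distinct complex numbers $\zeta_{B,l}$, where $B$ is a block and $l\ge1$. A \emph{rigging} $J$ assigns to each block $B$ a set $J_B$ of $|B|$ positive integers. Let $\ev_J:\cC_r(\bb)^\circ\to\cT^\circ$ be the $\fp_{r-1}$-linear map which gives the variables of each block $B$ the values $\zeta_{B,l}$, $l\in J_B$, in increasing order of $l$. Supports in its target are taken with respect to these values. Put
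\[
\cD_J:=\big\{(\alpha,\beta):\ \alpha,\beta\vdash n\text{ and }\max J_B\le|B|+p_B(\alpha,\beta)\text{ for all }B\big\}.
\]
This is an ideal, since $p_B$ weakly increases when we go down in dominance. Only finitely many riggings have $\cD_J\ne\emptyset$. List them in weakly increasing order of $\sum_B\max J_B$, and let $\mathcal F_J\subseteq\cC_r(\bb)^\circ$ be the common kernel of the maps $\ev_{J'}$ with $J'$ before $J$.

We use the following interpolation property. A symmetric polynomial in $m$ variables, of degree at most $p\ge0$ in each, is zero if it vanishes on all $m$-subsets of a set of $m+p$ numbers. Indeed, its product with the Vandermonde determinant has degree less than $m+p$ in each variable, and vanishes on the $m$-th power of that set. Together with Lemmas~\ref{lem:degree} and~\ref{lem:lead}(1), this shows that the listed maps $\ev_J$ have no common kernel.

We claim that $\ev_J(\mathcal F_J)\subseteq\cT^{\cD_J}$. Let $\phi\in\mathcal F_J$ and $(\alpha,\beta)\notin\cD_J$. Pick a block $B$ with $\max J_B>|B|+p$, where $p=p_B(\alpha,\beta)$. If $p<0$, then $\phi_{\alpha\beta}=0$ by Lemma~\ref{lem:degree}. Otherwise, replace $J_B$ by any $|B|$-subset of $\{1,\dots,|B|+p\}$. The resulting rigging $J'$ has $\cD_{J'}\supseteq\cD_J$ and comes before $J$, so $\ev_{J'}(\phi)=0$. By interpolation, $\phi_{\alpha\beta}/D$ vanishes identically in the variables of $B$ once the other blocks are specialised according to $J$. This proves the claim.

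The spaces $\mathcal F_J$ therefore form a filtration of $\cC_r(\bb)^\circ$ whose quotients embed in the modules $\cT^{\cD_J}$. A given pair $(\alpha,\beta)$ belongs to $\cD_J$ for exactly $\prod_BG(|B|,p_B(\alpha,\beta))|_{q=1}$ riggings $J$. By Proposition~\ref{prop:full}, \eqref{eq:rec} and~\eqref{eq:circ}, for every $\gamma\subseteq((r-1)^{r-1})$ we get
\[
\sum_J\dim\cT^{\cD_J}[w(\gamma)]=\sum_J\ \sum_{(\alpha,\beta)\in\cD_J}M_{r-1}(\rho,\alpha,\beta,\sigma;w(\gamma))\big|_{q=1}
=M_r(\bb;w(\gamma))\big|_{q=1}=\dim\cC_r(\bb)^\circ[w(\gamma)].
\]
In view of~\eqref{eq:K}, all these embeddings become isomorphisms after applying $K^\bullet$.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $\bb$ be any quadruple of partitions of $n$. Then $H^i(\cC_r(\bb))=0$ for $1\le i\le r-2$.
\end{thm}

\begin{proof}
We argue by induction on $r$, for all $\bb$ at once. There is nothing to prove for $r\le2$, so let $r\ge3$ and $1\le i\le r-2$. By Lemmas~\ref{lem:coh}(1) and~\ref{lem:eval}, it is enough to show that $H^i(\cT^{\cD})=0$ for every ideal $\cD$.

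Put $\mathcal Q=\cT^\circ/\cT^{\cD}$. Lemma~\ref{lem:coh} gives $H^i(\cT^\circ)\cong H^i(\cT)=0$, so we have an exact sequence
\begin{equation}\label{eq:les}
H^{i-1}(\cT^\circ)\longrightarrow H^{i-1}(\mathcal Q)\longrightarrow H^i(\cT^{\cD})\longrightarrow0 .
\end{equation}
By Proposition~\ref{prop:full}(1), the complexes $K^\bullet(\cT^{\cD})$ and $K^\bullet(\mathcal Q)$ are filtered by the complexes $K^\bullet(\cC_{r-1}(\rho,\alpha,\beta,\sigma))$, with $(\alpha,\beta)\in\cD$ and $(\alpha,\beta)\notin\cD$ respectively.

If $i\ge2$, then $1\le i-1\le r-3$. The induction hypothesis gives $H^{i-1}(\mathcal Q)=0$, and we conclude by~\eqref{eq:les}.

If $i=1$, we must show that $H^0(\cT^\circ)\to H^0(\mathcal Q)$ is onto. Its kernel is $H^0(\cT^\cD)$. The two filtrations, Lemma~\ref{lem:coh} and Proposition~\ref{prop:upper} give
\[
\dim\cT^{\fg}=\dim H^0(\cT^\circ)\le\dim H^0(\cT^{\cD})+\dim H^0(\mathcal Q)\le\sum_{\alpha,\beta\vdash n}M^0_{r-1}(\rho,\alpha,\beta,\sigma).
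\]
The two ends are equal by~\eqref{eq:count0}. Hence the first inequality is an equality, which is the required surjectivity.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Preliminary results}

We first relate the spaces $\cC_r(\bb)$ to Kronecker products. Let $\lambda,\mu\vdash n$. For $i\le\ell(\lambda)$ and $j\le\ell(\mu)$, take vector variables $x_{ij}\in\CC^2$ and $u_i^+,v_j^-\in\CC^r$. We call $(x_{i1},x_{i2},\dots;u_i^+)$ the $i$-th \emph{row} and $(x_{1j},x_{2j},\dots;v_j^-)$ the $j$-th \emph{column}. Let $\cM_r(\lambda,\mu)$ be the space of polynomials in these variables which
\begin{itemize}
\item are homogeneous of degree $\lambda_i$ in the $i$-th row and of degree $\mu_j$ in the $j$-th column, and
\item are unchanged when a multiple of a row is added to a later row, or a multiple of a column to a later column.
\end{itemize}
These are the highest weight vectors of weight $(\lambda,\mu)$ for $\mathrm{GL}_{\ell(\lambda)}\times\mathrm{GL}_{\ell(\mu)}$. Both $\fl$ and $\SL_2$ act on this space. Apply the Cauchy identity to each of the three families of variables, and use $s_\nu(XY)=\sum g(\alpha,\beta,\nu)s_\alpha(X)s_\beta(Y)$. For $\gamma\subseteq(r^r)$, this gives
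\begin{equation}\label{eq:chM}
\ch\cM_r(\lambda,\mu)[w(\gamma)]=(s_{\lambda/\gamma}*s_{\mu/\gamma'})(q,q^{-1}).
\end{equation}

For $\psi\in\cM_r(\lambda,\mu)$, define $\iota(\psi)$, in the homogeneous coordinates of~\eqref{eq:homog}, by
\begin{equation}\label{eq:iota}
\iota(\psi):=\prod_{i<l}[\bt_i,\bt_l]^{\lambda_l}\prod_{j<l}[\bs_j,\bs_l]^{\mu_l}\cdot\psi,
\qquad\text{where}\quad
x_{ij}=\frac{\langle u_i^-,v_j^-\rangle\,\bs_j+\langle u_i^+,v_j^+\rangle\,\bt_i}{[\bt_i,\bs_j]} .
\end{equation}

\begin{lem}\label{lem:iota}
The map $\iota$ sends $\cM_r(\lambda,\mu)$ to $\cC_r(\lambda,\lambda,\mu,\mu)$, and commutes with $\fl$ and $\SL_2$. It is injective if $r\ge n$.
\end{lem}

\begin{proof}
Equivariance is visible in~\eqref{eq:iota}. We check Definition~\ref{def:C} for rows, the columns being similar.

Multiplying $\bt_i$ by $\kappa$ and $u_i^+$ by $\kappa^{-1}$ divides the $i$-th row by $\kappa$. So it multiplies $\iota(\psi)$ by $\kappa^{d_i}$, where $d_i=Q_{\lambda_i}(\lambda)-2\lambda_i$. Hence $\iota(\psi)$ has the form~\eqref{eq:homog}. Its only denominators are the $[\bt_i,\bs_j]$, which gives (C3). If $\lambda_i=\lambda_{i+1}$, then exchanging the indices $i$ and $i+1$ multiplies both $\psi$ and the prefactor by $(-1)^{\lambda_i}$, which gives (C1).

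On an arc, the numerator of $x_{ij}$ vanishes at $t_i=s_j$. The $i$-th row thus becomes $R(t_i)$ for a polynomial map $R$ which does not depend on $i$. For $i<l$, we may replace the $l$-th row by $R(t_l)-R(t_i)$, so $\psi$ becomes divisible by $(t_i-t_l)^{\lambda_l}$. Together with the prefactor, this gives (C2).

If $r\ge n$, then generic vectors $u_i^+$ are linearly independent, and so are generic vectors $v_j^-$. Varying the $u_i^-$ and $v_j^+$ then makes all the pairings in~\eqref{eq:iota} arbitrary, and hence all the $x_{ij}$. So $\iota$ is injective.
\end{proof}

\begin{prop}\label{prop:fermionic}
For $\lambda,\mu\vdash n$ and $|\gamma|\le n$, we have
\[
(s_{\lambda/\gamma}*s_{\mu/\gamma'})(q,q^{-1})=M_n(\lambda,\lambda,\mu,\mu;w(\gamma)).
\]
\end{prop}

\begin{proof}
By~\eqref{eq:chM}, Lemma~\ref{lem:iota} and Proposition~\ref{prop:upper}, the left-hand side is coefficientwise at most the right-hand side. It remains to prove the opposite inequality at $q=1$.

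Consider $\mathfrak{sl}_N$ with $N=\ell(\lambda)+2n+\ell(\mu)$. Split the coordinates into four consecutive groups of sizes $\ell(\lambda),n,n,\ell(\mu)$, and label the nodes so that the groups are separated by the nodes in $S=\{-n,0,n\}$. Apply Proposition~\ref{prop:limit} to the trivial module $T$ and the weight
\[
(-\lambda_{\ell(\lambda)},\dots,-\lambda_1,\ w(\gamma),\ \mu_1,\dots,\mu_{\ell(\mu)}).
\]
The roots with $S(\theta)=0$ give the Weyl denominator of the four groups, and those with $S(\theta)=1$ give no factor. Those with $S(\theta)=2$ correspond to the coordinates of the $u_i^+$ and $v_j^-$. Those with $S(\theta)=3$ occur twice, and correspond to the coordinates of the $x_{ij}$. The coefficient in Proposition~\ref{prop:limit} is therefore $\dim\cM_n(\lambda,\mu)[w(\gamma)]$.

Now take a configuration which contributes to $M_n(\lambda,\lambda,\mu,\mu;w(\gamma))$. Keep its entries $\pi^{(k)}$ with $|k|\le n$, and for $i\ge1$ set
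\[
\pi^{(-n-i)}=(\lambda_{i+1},\lambda_{i+2},\dots)\qand\pi^{(n+i)}=(\mu_{i+1},\mu_{i+2},\dots).
\]
In the sum of Proposition~\ref{prop:limit}, this family has vacancy numbers $p_h^{(k)}$ for $|k|<n$. At the node $-n$ they are $p_h^{(-n)}+h-\min(h,\lambda_1)$, and at the node $-n-i$ they are $\min(h,\lambda_i)-\min(h,\lambda_{i+1})\ge0$. The same holds on the right with $\mu$. So this family contributes at least as much as the original configuration does at $q=1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:alt} and~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $e_j^\perp$ be the adjoint of multiplication by the elementary symmetric function $e_j$. Restricting to $S_j\times S_{n-j}$ and taking the sign component for $S_j$ gives
\[
e_j^\perp(s_\lambda*s_\mu)=\sum_{\gamma\vdash j}s_{\lambda/\gamma}*s_{\mu/\gamma'} .
\]
On the other hand, the Pieri rule gives, for $\nu\vdash n$,
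\[
\sum_{j\ge0}y^j\,(e_j^\perp s_\nu)(q,q^{-1})=
\begin{cases}
\chi_n+y\chi_{n-1}&\text{if }\nu=(n),\\
y^{\ell(\nu)-2}\,(1+y\chi_1+y^2)\,\chi_{\nu_1-\nu_2}&\text{if $\nu$ is a near hook},\\
0&\text{otherwise.}
\end{cases}
\]
Multiply this by $g(\lambda,\mu,\nu)$ and sum over $\nu$. Then multiply by $(1+y\chi_1+y^2)^{-1}=\sum_{k\ge0}(-y)^k\chi_k$, and extract the coefficient of $y^c$. We have $g(\lambda,\mu,(n))=\delta_{\lambda,\mu}$ and $\chi_n\chi_c-\chi_{n-1}\chi_{c-1}=\chi_{n+c}$, where $\chi_{-1}=0$. With Proposition~\ref{prop:fermionic}, we obtain
\[
I_{n,c}(\lambda,\lambda,\mu,\mu)=\sum_{\substack{a\ge b\ge1\\a+b=n-c}}g(\lambda,\mu,(a,b,1^c))\,\chi_{a-b}.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:local}, we turn the linear family~\eqref{eq:Ez} into a complex of vector bundles, as in the Bernstein--Gelfand--Gelfand correspondence~\cite{BGG}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
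Write $K^j=K^j(\cC_r(\bb))$. By~\eqref{eq:K} and Proposition~\ref{prop:full}(2), for $j\le r$ this is an $\SL_2$-module with character $\sum_{\gamma\vdash j}M_r(\bb;w(\gamma))$. Each linear form $z$ gives, through~\eqref{eq:Ez}, a differential $d^z:K^j\to K^{j+1}$ which depends linearly on $z$. For $z\ne0$, it is $\SL_2$-conjugate to $d$. As $c\le r-2$, Theorem~\ref{thm:vanishing} shows that $(K^\bullet,d^z)$ is exact at $K^1,\dots,K^c$.

We next show that the kernel of $d^z$ on $K^0$ has dimension $\varepsilon(\bb)$. By Lemma~\ref{lem:coh}(3) and Proposition~\ref{prop:upper}, its dimension is at most $M_r^0(\bb)$. For a configuration contributing to $M^0_r(\bb)$, Lemma~\ref{lem:concave} shows that each sequence $k\mapsto Q_h(\pi^{(k)})$ is convex on $[-r-1,r+1]$. Its first difference is non-negative and its last difference is non-positive, because $\rho\trianglelefteq\bar\rho$ and $\sigma\trianglelefteq\bar\sigma$. So it is constant, and $M_r^0(\bb)=\varepsilon(\bb)$.

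When $\varepsilon(\bb)=1$, consider
\[
\psi_z:=\prod_{k=1}^{\rho_1}\det\big(z(x_{ij})\big)_{1\le i,j\le\rho'_k}\in\cM_r(\rho,\rho).
\]
After the substitution~\eqref{eq:iota}, each $z(x_{ij})$ is killed by $\fl$ and by the operators~\eqref{eq:Ez}. Hence $\iota(\psi_z)$ lies in the kernel of $d^z$. It is non-zero for all $z\ne0$. Indeed, by equivariance we may take $z$ to be the second coordinate. In affine coordinates we then have $z(x_{ij})=\langle u_i,v_j\rangle/(t_i-s_j)$, and setting all the pairings equal to $1$ gives a product of Cauchy determinants. Note that $\iota(\psi_z)$ is homogeneous of degree $n$ in $z$.

On the projective line of forms $z$, we thus have an exact sequence of $\SL_2$-equivariant vector bundles
\[
0\to\cO(-n-c-2)^{\oplus\varepsilon(\bb)}\to K^0\otimes\cO(-c-2)\to K^1\otimes\cO(-c-1)\to\dots\to K^c\otimes\cO(-2)\to\mathcal E\to0,
\]
where $\mathcal E$ is the image of $K^c\otimes\cO(-2)$ in $K^{c+1}\otimes\cO(-1)$. Since $\cO(-1)$ has no global sections, neither does $\mathcal E$. For $k\ge0$, the bundle $\cO(-k-2)$ has no global sections, and its first cohomology group has character $\chi_k$. Taking equivariant Euler characteristics, we find
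\[
\ch H^1(\mathbb P^1,\mathcal E)=\sum_{j=0}^c(-1)^{c-j}\chi_{c-j}\ch K^j-(-1)^c\,\varepsilon(\bb)\,\chi_{n+c}=I_{r,c}(\bb).
\]
The left-hand side is a character.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:rule} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Let $r=c+2$. We have $r\le n$, because $a\ge b\ge1$. Let $|\gamma|\le c$, and take a configuration which contributes to $M_n(\lambda,\lambda,\mu,\mu;w(\gamma))$. Its entries with $|k|\ge r$ have size $n$, and by Lemma~\ref{lem:concave} they form a pair of arms. Grouping the configurations by their arms gives
\[
M_n(\lambda,\lambda,\mu,\mu;w(\gamma))=\sum_AG(A)\,M_r(\partial A;w(\gamma)).
\]

On the left arm, the sequence $k\mapsto Q_h(\pi^{(k)})$ is convex and its first difference is zero. Hence $\pi^{(-r)}\trianglelefteq\pi^{(-r-1)}$, with equality only if the whole arm is constant. The right arm behaves in the same way. It follows that $\sum_AG(A)\,\varepsilon(\partial A)=\delta_{\lambda,\mu}$, and so
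\[
I_{n,c}(\lambda,\lambda,\mu,\mu)=\sum_AG(A)\,I_{r,c}(\partial A).
\]
Theorem~\ref{thm:alt} now yields~\eqref{eq:rule}. It also follows that every $\partial A$ satisfies the hypothesis of Theorem~\ref{thm:local}. So $G(A)\,I_{r,c}(\partial A)$ is a product of characters, and every summand in~\eqref{eq:rule} is a non-negative integer.

It remains to compute $M_r(\partial A;w(\gamma))$ for the at most $2^{c+1}$ partitions $\gamma$ involved. A configuration in this sum is determined by the vectors
\[
\mathbf Q_h=\big(Q_h(\pi^{(k)})\big)_{|k|<r}\in\{0,\dots,n+c\}^{2c+3}\qquad(0\le h\le n+c+1).
\]
The only constraints are that $\mathbf Q_0=0$, that $\mathbf Q_{n+c}=\mathbf Q_{n+c+1}$ is the prescribed vector of sizes, and that the vectors of multiplicities $2\mathbf Q_h-\mathbf Q_{h-1}-\mathbf Q_{h+1}$ are non-negative. The factors of~\eqref{eq:M} with a given $h$ depend only on $\mathbf Q_{h-1}$, $\mathbf Q_h$ and $\mathbf Q_{h+1}$. So the sum is computed by multiplying $n+c$ transfer matrices with $(n+c+1)^{4c+6}$ rows and columns. All the Laurent polynomials which occur, including $G(A)$, have degrees and coefficient lengths polynomial in $n$. Finally, $[\chi_d]f$ is the coefficient of $q^d$ in $f$ minus that of $q^{d+2}$.
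\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rule}, $g(\lambda,\mu,(a,b,1^c))$ is the number of pairs $(A,m)$, where $A$ is a pair of arms for $(\lambda,\mu)$ and $m$ is an integer, written in binary, such that
\[
1\le m\le[\chi_{a-b}]\big(G(A)\,I_{c+2,c}(\partial A)\big).
\]
Such a pair has size polynomial in $n$. The inequalities defining $A$ only need to be tested for $h\le n$, and for fixed $c$ the bound on $m$ is computed in polynomial time.
\end{proof}

\section{Final remarks}\label{sec:final}

Three questions are left open by this work.

\begin{enumerate}
\item Do the coefficients $g(\lambda,\mu,(a,b,1^c))$ belong to $\SP$ when $c$ is part of the input? A positive answer would contain both Theorems~\ref{thm:hook} and~\ref{thm:main} as statements about $\SP$. Formula~\eqref{eq:rule} is valid and has non-negative terms for every $c$, but we can evaluate these terms in polynomial time only when $c$ is bounded.
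\item The rule of Theorem~\ref{thm:rule} is a combinatorial interpretation in the sense of $\SP$, but it is not a tableau rule. The factor $I_{c+2,c}(\partial A)$ is defined by an alternating sum, and its positivity comes from cohomology. It would be interesting to have a subtraction-free expression for it.
\item One may ask for the same result for all shapes with a bounded number of cells below the second row, starting with $(a,b,2)$. The natural approach replaces $\Lambda^j\fw$ in Section~\ref{sec:vanishing} by its tensor product with a non-trivial $\fl$-module. We do not know an analogue of the bound $\dim\cC_r(\bb)^{\fg}\le M_r^0(\bb)$ in that setting, and this bound is what settles the case $i=1$ of Theorem~\ref{thm:vanishing}.
\end{enumerate}

\begin{thebibliography}{BGG78}

\bibitem[AA26]{AA}
\textit{Almost all Kronecker coefficients have a combinatorial interpretation}, preprint, arXiv:2612.28645, 2026.

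\bibitem[AK07]{AK}
E.~Ardonne and R.~Kedem, \textit{Fusion products of Kirillov--Reshetikhin modules and fermionic multiplicity formulas}, J. Algebra \textbf{308} (2007), 270--294.

\bibitem[BGG78]{BGG}
I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \textit{Algebraic bundles over $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 212--214.

\bibitem[Bla17]{Bla}
J.~Blasiak, \textit{Kronecker coefficients for one hook shape}, S\'em. Lothar. Combin. \textbf{77} (2017), Art. B77c.

\bibitem[BO06]{BO}
C.~M. Ballantine and R.~C. Orellana, \textit{A combinatorial interpretation for the coefficients in the Kronecker product $s_{(n-p,p)}*s_\lambda$}, S\'em. Lothar. Combin. \textbf{54A} (2006), Art. B54Af.

\bibitem[Cam26]{Cam}
J.~M. Campbell, \textit{Kronecker coefficients via the Giambelli identity for Schur functions}, preprint, arXiv:2604.23286, 2026.

\bibitem[FS94]{FS}
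B.~L. Feigin and A.~V. Stoyanovsky, \textit{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[GF26]{GF}
\textit{Two-row Kronecker coefficients via Gaussian forests}, preprint, arXiv:2612.11653, 2026.

\bibitem[Kir01]{Kir}
A.~N. Kirillov, \textit{Ubiquity of Kostka polynomials}, in Physics and Combinatorics 1999, World Scientific, 2001, 85--200; arXiv:math/9912094.

\bibitem[Kos61]{Kos}
B.~Kostant, \textit{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem[KR88]{KR}
A.~N. Kirillov and N.~Yu. Reshetikhin, \textit{The Bethe ansatz and the combinatorics of Young tableaux}, J. Soviet Math. \textbf{41} (1988), 925--955.

\bibitem[KSS02]{KSS}
A.~N. Kirillov, A.~Schilling and M.~Shimozono, \textit{A bijection between Littlewood--Richardson tableaux and rigged configurations}, Selecta Math. (N.S.) \textbf{8} (2002), 67--135.

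\bibitem[Liu17]{Liu}
R.~I. Liu, \textit{A simplified Kronecker rule for one hook shape}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3657--3664.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mur38]{Mur}
F.~D. Murnaghan, \textit{The analysis of the Kronecker product of irreducible representations of the symmetric group}, Amer. J. Math. \textbf{60} (1938), 761--784.

\bibitem[Pak24]{Pak}
I.~Pak, \textit{What is a combinatorial interpretation?}, in Open Problems in Algebraic Combinatorics, Proc. Sympos. Pure Math. \textbf{110}, Amer. Math. Soc., 2024, 191--260.

\bibitem[PP17]{PP}
I.~Pak and G.~Panova, \textit{On the complexity of computing Kronecker coefficients}, Comput. Complexity \textbf{26} (2017), 1--36.

\bibitem[PPS25]{PPS}
I.~Pak, G.~Panova and J.~P. Swanson, \textit{A combinatorial interpretation for certain plethysm and Kronecker coefficients}, preprint, arXiv:2511.02312, 2025.

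\bibitem[Sta00]{Sta}
R.~P. Stanley, \textit{Positivity problems and conjectures in algebraic combinatorics}, in Mathematics: Frontiers and Perspectives, Amer. Math. Soc., 2000, 295--319.

\bibitem[SV91]{SV}
V.~V. Schechtman and A.~N. Varchenko, \textit{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\end{thebibliography}

\end{document}
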